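# Does unknown fading really limit capacity to log log SNR? The Rayleigh channel in continuous time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the high-SNR capacity of the continuous-time stationary Rayleigh fading channel with a band-limited input, when neither end knows the fading. Let $\rho$ be the power and $W$ the bandwidth, and let the Doppler spectrum be of order $(1+|\lambda|)^{-\alpha}$. The usual symbol-sampled model then has capacity $\log\log\rho+O(1)$. We prove that the waveform channel has capacity
$$\Big(\max\Big\{\frac1\alpha,\frac{\alpha}{\alpha+2}\Big\}+o(1)\Big)W\log\rho .$$
This is a case of a formula for all regular spectra, and it has three regimes. (i) For $\alpha<2$, an optimal receiver treats the fading as speckle and averages squared observations. (ii) For $\alpha>2$, it is optimal to store the message in complex zeros of the input. (iii) For Gauss–Markov fading, $\alpha=2$, both methods give the pre-log $1/2$. For every Doppler spectrum the pre-log is at least $1/3$, and this constant is sharp. For band-limited fading the pre-log is $1$, whatever the Doppler spread. With a continuous delay spread, however short, the power-law pre-log becomes $1/\alpha$.

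## 1 Introduction

### 1.1 Motivation and Problem Set-up

A signal of bandwidth $W$ and power $\rho$, sent through unit white noise, can carry $W\log(1+\rho/W)$ nats per second [14]. In wireless communication the signal is also multiplied by a random process that neither end observes. The cost of this multiplicative noise at high signal-to-noise ratio (SNR) is well understood for models with one output sample per input symbol [8, 9].

Much less is known about the waveform channel that those models approximate. Durisi, Morgenshtern and Bölcskei [5] stressed how sensitive the sampled results are to modeling details, and gave continuous-time lower bounds for practical SNR. Dörpinghaus et al. [4] showed that oversampling raises the pre-log, that is, the coefficient of $W\log\rho$, for block fading of finite rank. Ghozlan and Kramer [6] found gains from oversampling under Wiener phase noise, which leaves the amplitude intact. For stationary Rayleigh fading, to our knowledge, the pre-log has remained open. In the Gauss–Markov case we know of no proof that it is positive.

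We study the channel
$$dY(t)=\sqrt\rho\,x(t)H(t)\,dt+dw(t),\qquad 0\le t\le T. \tag{1.1}$$
Here $w$ is a standard complex Brownian motion. The fading $H$ is an independent, centered, circularly symmetric, stationary Gaussian process. Its spectral density $S$, the *Doppler spectrum*, has integral one.

An input is *admissible* if its Fourier transform is supported in $[-W/2,W/2]$ and $\int_{\mathbb R}|x|^2\le T$. The capacity $\mathsf C(\rho)$ is the supremum of the rates $R$ for which there are codes of at least $e^{RT}$ admissible inputs whose average error probability tends to zero as $T\to\infty$. Both ends know $S$ and $\rho$, but not $H$.

**Remark 1.1.** The receiver can undo a frequency shift, so any band of length $W$ may be used. Changing the unit of time preserves $\mathsf C/W$, multiplies $\rho$ by a constant and dilates $S$. We may therefore choose the value of $W$ in each proof.

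Two questions guide the paper:

- How fast does $\mathsf C(\rho)$ grow?
- Does the sampled model predict this growth correctly?

Our exact formula covers the following class. Call $S$ *regular* if $S(\lambda)\asymp s(|\lambda|)$ on $\mathbb R$ for a nonincreasing $s:[0,\infty)\to(0,\infty)$ with $\inf_\lambda s(2\lambda)/s(\lambda)>0$. Gauss–Markov spectra, Matérn spectra and positive rational spectra are regular. Appendix A discusses the assumptions.

The benchmark is the following known result, which our proofs do not use.

**Theorem 1.2** (Lapidoth and Moser [9]; Lapidoth [8]). *Consider $\tilde y_k=\sqrt\rho\,x_kH_k+w_k$, with i.i.d. Gaussian noise and stationary Rayleigh fading of spectral density $\tilde S$ on $[-\frac12,\frac12]$. If $\int\log\tilde S>-\infty$, the capacity is $\log\log\rho+O(1)$. Under a peak constraint, the capacity divided by $\log\rho$ always converges to the Lebesgue measure of $\{\tilde S=0\}$.*

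Our starting point is the de-speckling analysis of Malekian, Xing and Maleki [10]. They observe $y_j=f(j/n)\xi_j+\tau_j$, with independent Gaussian speckle $\xi_j$ and additive noise of variance $\sigma_n^2$. They estimate $f^2$ by weighted averages of $y_j^2-\sigma_n^2$, and show that the data are worth $n/\max(1,\sigma_n^4)$ ordinary observations.

The output of (1.1) contains such an experiment in every octave of the Doppler spectrum. The octave at frequency $n$ supplies $n$ samples per second, with $\sigma_n^2\asymp1/(\rho S(n))$. Sampling at the symbol rate discards these experiments.

### 1.2 Notations

We write $\langle t\rangle=1+|t|$, $e_\lambda(t)=e^{2\pi i\lambda t}$ and $\hat f(\lambda)=\int f\bar e_\lambda$. The *spectrum* of $f$ is the support of $\hat f$. We put
$$\|f\|_U=\sup_U|f|,\qquad \|f\|_{(k)}^2=\int\langle\lambda\rangle^{2k}|\hat f|^2,\qquad \|f\|_S^2=\int|\hat f|^2/S .$$
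The output law on $[0,T]$ is $\mathbb P_x$, and KL denotes Kullback–Leibler divergence. Constants $c,C>0$ never depend on $\rho$, $T$ or the message, and $a\asymp b$ means $cb\le a\le Cb$. Throughout, $\rho$ is sufficiently large.

### 1.3 Organization of the paper

Section 2 states the results and compares them with Theorem 1.2. Section 3 collects the tools and then proves the lower and upper bounds. Section 4 lists what remains open.

## 2 Main contributions

Define
$$\mathcal E(\rho)=\int\Big(\frac{\rho S(\lambda)}{1+\rho S(\lambda)}\Big)^2d\lambda,\qquad \mathcal Z(\rho)=\sup_\lambda\frac{\rho}{1+\lambda^2+\rho S(\lambda)} .$$
Up to constants, $\mathcal E$ is the effective sample size of [10] summed over the octaves. The quantity $\mathcal Z$ counts the distinguishable positions of one nearly real zero of $x$. A change of time unit alters both by bounded factors.

**Theorem 2.1.** *If $S$ is regular, then*
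$$\mathsf C(\rho)=W\log\big(\mathcal E(\rho)+\mathcal Z(\rho)\big)+o(\log\rho).$$
*In particular, if $S\asymp\langle\lambda\rangle^{-\alpha}$ with $\alpha>1$, then $\mathcal E\asymp\rho^{1/\alpha}$, $\mathcal Z\asymp\rho^{\alpha/(\alpha+2)}$, and*
$$\lim_{\rho\to\infty}\frac{\mathsf C(\rho)}{W\log\rho}=\max\Big\{\frac1\alpha,\frac\alpha{\alpha+2}\Big\}.$$

For all these spectra, the samples $H(k/W)$ fall in the $\log\log\rho$ case of Theorem 1.2. The waveform channel has three regimes instead.

1. **Rough fading, $\alpha<2$.** De-speckling measures $|x|^2$ to accuracy $\rho^{-1/(2\alpha)}$, and $|x|^2$ has $2W$ real degrees of freedom per second. Rougher fading increases the pre-log.
2. **Smooth fading, $\alpha>2$.** In [10] the signal is bounded away from zero. A transmitter gains by violating that assumption, because multiplication by $H$ does not move a zero. A zero in a strip of width $\rho^{-1/(\alpha+2)}$ about the real axis can be located within an area $\rho^{-(\alpha+1)/(\alpha+2)}$.
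3. **Gauss–Markov fading, $\alpha=2$.** The two methods tie, and $\mathsf C(\rho)\sim\frac12W\log\rho$. This is the worst power law.

The next result needs no regularity.

**Theorem 2.2.** *For every Doppler spectrum,*
$$\frac13\le\liminf_{\rho\to\infty}\frac{\mathsf C(\rho)}{W\log\rho}\le\limsup_{\rho\to\infty}\frac{\mathsf C(\rho)}{W\log\rho}\le1,$$
*and $1/3$ cannot be increased. If all moments of $S$ are finite, the limit is $1$.*

Thus the double-logarithmic law never holds for (1.1). For Clarke's spectrum with maximal Doppler shift $f_D$, the pre-log is $1$, whereas Theorem 1.2 gives $(1-2f_D/W)_+$.

Finally, we allow multipath propagation. Let $\nu$ be a probability measure on $[0,\tau_0]$, $\tau_0>0$, with a density bounded away from zero there. Take an orthonormal basis $(\varphi_l)$ of $L^2(\nu)$ and independent copies $H_l$ of $H$. In (1.1), replace $xH$ by
$$\sum_lx_l(t)H_l(t),\qquad x_l(t)=\int x(t-\tau)\varphi_l(\tau)\,\nu(d\tau).$$
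This is Bello's wide-sense stationary uncorrelated scattering channel [2], with scattering function $S\otimes\nu$. Call its capacity $\mathsf C_\nu$.

**Theorem 2.3.** *If $S$ is regular, then $\mathsf C_\nu(\rho)=W\log\mathcal E(\rho)+o(\log\rho)$. For $S\asymp\langle\lambda\rangle^{-\alpha}$, the pre-log is $1/\alpha$.*

In this channel the de-speckling receiver attains the pre-log for every regular spectrum.

Besides the estimator of [10], we use several earlier ideas. Recovering a signal from its intensity with a carrier at the band edge is the principle of the Kramers–Kronig receiver [11]; see also [12]. Representing a signal by its sine-wave crossings is due to Bar-David [1]. Walk, Jung and Hassibi [13] encode messages in polynomial zeros to defeat an unknown convolution. The accuracy $\rho^{-1/4}$ at $\alpha=2$ parallels the rate of Gloter and Jacod [7] for volatility under noise. Our converse uses the covering argument of Yang and Barron [15].

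## 3 Proofs

### 3.1 Preliminaries

Define the Hilbert–Schmidt operator $A_x:L^2(\mathbb R)\to L^2[0,T]$ by $A_xv=\sqrt\rho\,x\int e_\lambda\sqrt{S(\lambda)}\,v(\lambda)\,d\lambda$. The output has covariance $\Sigma_x=I+A_xA_x^*$.

**Lemma 3.1.** *The divergence $\mathrm{KL}(\mathbb P_x\|\mathbb P_{x'})$ is at most each of*
$$\rho\int_0^T|x-x'|^2\qquad\text{and}\qquad\big\|\Sigma_x^{-1/2}(\Sigma_{x'}-\Sigma_x)\Sigma_{x'}^{-1/2}\big\|_{\rm HS}^2 .$$

*Proof.* The first expression is the divergence when $H$ is also observed. The second equals $\operatorname{tr}[(\Sigma_x^{-1}-\Sigma_{x'}^{-1})(\Sigma_{x'}-\Sigma_x)]$. This is the sum of the two divergences between the circular Gaussian laws, since $\Sigma_x-I$ and $\Sigma_{x'}-I$ are trace class. ∎

**Lemma 3.2.** *Fix $L>0$. Suppose that, for all large multiples $T$ of $L$, the admissible inputs can be given at most $e^{RT}$ labels so that equal labels imply $\mathrm{KL}(\mathbb P_x\|\mathbb P_{x'})\le KT$. Then $\mathsf C\le R+K$.*

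*Proof.* Rounding $T$ up to a multiple of $L$ does not affect rates. For a random codeword $X$, convexity of KL gives $I(X;Y)\le RT+I(X;Y\mid\text{label})\le(R+K)T$. Apply Fano's inequality. ∎

We also use two classical inequalities for polynomials $p$ of degree at most $k$; see [3]. Bernstein's inequality is $\sup|p'|\le k\sup|p|$ on the unit disc. Markov's inequality is $\|p'\|_U\le2k^2|U|^{-1}\|p\|_U$ on an interval $U$.

### 3.2 Auxiliary lemmas

If $S$ is regular, there is an integer $m\ge1$ such that
$$s(\lambda)\le C\Big(\frac{\langle\mu\rangle}{\langle\lambda\rangle}\Big)^{2m}s(\mu)\ \ (0\le\lambda\le\mu),\qquad S(\lambda+\mu)\le C\langle\mu\rangle^{2m}S(\lambda),\qquad\lambda s(\lambda)\le C. \tag{3.1}$$
The first bound follows by iterating the doubling condition. It implies the second, for all real $\lambda,\mu$. The third follows from monotonicity and integrability.

Put $M=\mathcal E+\mathcal Z$. Note that $\mathcal E\le\rho$ and $\mathcal Z\le\rho$.

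**Lemma 3.3.** *Let $S$ be regular. Let $B$ and $\Lambda$ be the smallest powers of two with $\rho s(B)\le1$ and $\rho s(\Lambda)\le\Lambda^2$. Then*
$$B+\int_{|\lambda|>B}(\rho S)^2\le C\mathcal E,\qquad \mathcal Z\asymp\frac\rho{\Lambda^2}\asymp\frac1{s(\Lambda)}\ge c\Lambda .$$

*Proof.* We have $\rho S\ge c$ on $|\lambda|\le B/2$ and $\rho S\le C$ on $|\lambda|>B$. This gives the first claim. Minimality and doubling give $\rho s(\Lambda)\asymp\Lambda^2$. So $1+\lambda^2+\rho S(\lambda)$ is at least $c\Lambda^2$ everywhere, and is of that order at $\lambda=\Lambda$. The last inequality comes from (3.1). ∎

**Lemma 3.4.** *Let $U$ be an interval of fixed length, $Q\ge1$, $0<\varsigma\le1/2$ and $k=\log(Q/\varsigma)$. Consider the functions $f$ with spectrum in $[-2,2]$ and $|f(t)|\le Q\langle\operatorname{dist}(t,U)\rangle$.*

*(a) They can be split into $\exp(Ck^2)$ classes of diameter at most $\varsigma$ in $\|\cdot\|_U$.*

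*(b) They satisfy $\|f^{(j)}\|_U\le Ck^{2m+1}(\|f\|_{L^2(U)}+\varsigma)$ for $0\le j\le m$.*

*Proof.* Write $f=f*\varphi$, where $\hat\varphi\in C_c^\infty$ equals one on $[-2,2]$. This shows that $f$ is entire and bounded by $CQ$ on any fixed disc around $U$. A Taylor polynomial of degree $Ck$ therefore approximates $f$ and its first $m$ derivatives within $\varsigma/4$ on $U$.

Rounding its coefficients costs $Ck$ nats each, which gives (a). For a polynomial $p$ of this degree, Markov's inequality gives $\|p\|_U\le Ck\|p\|_{L^2(U)}$, and each derivative costs a factor $Ck^2$. This gives (b). ∎

For the upper bounds we fix $\epsilon\in(0,\frac12)$ and set
$$L=\lceil\rho^\epsilon\rceil,\qquad L'=L+2L^{2/3},\qquad N=2\lfloor(\tfrac12+L^{-1/3})L'\rfloor=L(1+O(L^{-1/3})).$$
Let $\mathcal T$ be the span of $e_{k/L'}$, $|k|\le N/2$.

**Lemma 3.5.** *Let $I$ be an interval of length $L$, and let $1\le P\le\rho$. Suppose $x\in L^2$ has spectrum in $[-\frac12,\frac12]$ and $|x(t)|\le P\langle\operatorname{dist}(t,I)\rangle$. Then some $p\in\mathcal T$ satisfies $\|p\|_{\mathbb R}\le CLP$, and $|x-p|\le\rho^{-3}$ within distance $\sqrt L$ of $I$.*

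*Proof.* Let $\eta\ge0$ be a Schwartz function with integral one and spectrum in $[-1,1]$. Let $I'$ be concentric with $I$ and of length $L'$. Put
$$\omega=\mathbf 1_{I'}*L^{-1/3}\eta(L^{-1/3}\cdot),\qquad p(t)=\sum_j(\omega x)(t+jL').$$
Poisson summation gives $p\in\mathcal T$. The growth bound on $x$ and the decay of $\omega$ give $|p|\le CLP$ on $I'$, and hence everywhere.

The translates of $\omega$ sum to one. If $\operatorname{dist}(t,I)\le\sqrt L$ and $j\ne0$, then $\operatorname{dist}(t+jL',I')\ge|j|L^{2/3}/2$. So for every $k\geq3$,
$$|p(t)-x(t)|\le C_kLP\sum_{j\ne0}|j|\,(|j|L^{1/3})^{-k}.$$
Take $k$ large in terms of $\epsilon$. ∎

### 3.3 Proof of the lower bound of Theorem 2.1

Fix $\epsilon\in(0,\frac14)$ and take $W=1+4\epsilon$. Constants in this subsection may depend on $\epsilon$. Let $\phi$ be a real Schwartz function with spectrum in $[-\frac12-\epsilon,\frac12+\epsilon]$, with $\phi(0)=1$ and $\phi(k)=0$ at all other integers. A sequence $a\in\mathbb C^{\mathbb Z}$ with $\|a\|_\infty\le\kappa$ is sent in one of two ways. Each has *features* $\theta_k(a)$, which the receiver will measure.

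*Intensity scheme.* Put
$$u_a(t)=\sum_ja_j\,(\phi\, e_{1/2+2\epsilon})(t-j),\qquad x_a=\frac{1+u_a}4,\qquad\theta_k(a)=16\int\psi(t-k)|x_a(t)|^2dt .$$
Here $\lambda\mapsto\int\psi e_\lambda$ is smooth, is compactly supported in $(0,W)$, and equals one on $[\epsilon,1+3\epsilon]$.

*Zero scheme.* Put
$$f_a(t)=\sin\pi t+\sum_j(-1)^ja_j\phi(t-j),\qquad x_a=\tfrac14e_{1/2}f_a,\qquad\theta_k(a)=z_k-k,$$
where $z_k$ is the zero of $f_a$ near $k$.

In both schemes the spectrum of $x_a$ lies in a fixed interval of length $1+3\epsilon$. Shifting $a$ by one place shifts $x_a$ by one time unit. The function $x_a$ and each of its derivatives are bounded on $|\operatorname{Im}t|\le1$, uniformly in $a$.

The next four lemmas are proved in Section 3.3.1. Only Lemma 3.8 uses regularity.

**Lemma 3.6.** *There are $\kappa\in(0,1)$ and $C_1$ with the following properties.*

*(a) The function $f_a$ has exactly one zero $z_k$ in the disc $|z-k|\le\frac12$, and $|f_a(z)|\ge\frac12|z-z_k|$ on this disc. Moreover $|z_k-k|\le\frac14$ and $|\operatorname{Im}z_k|\le\|\operatorname{Im}a\|_\infty/\kappa$.*

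*(b) In both schemes $\|x_a\|_{\mathbb R}\le\frac12$, and*
$$|a_k-a_k'|\le C_1|\theta_k(a)-\theta_k(a')|+\tfrac12\|a-a'\|_\infty. \tag{3.2}$$

Given $\delta>0$, let $[\theta]$ be the point of $\delta\mathbb Z[i]$ nearest to $\theta$, with ties broken by a fixed rule. An *alphabet* is a subset $\mathcal A$ of $5C_1\delta\,\mathbb Z[i]$ inside the disc of radius $\kappa$.

An *$\ell$-list receiver* applies one fixed rule to the increments of $Y$ on $[k-R,k+R]$, for some finite $R$, and returns a set $\mathcal L_k\subset\delta\mathbb Z[i]$. For every $a\in\mathcal A^{\mathbb Z}$, when $x_a$ is sent, it must satisfy
$$\mathbb P\big([\theta_0(a)]\in\mathcal L_0,\ |\mathcal L_0|\le\ell\big)\ge1-\epsilon/2 .$$

**Lemma 3.7.** *If an $\ell$-list receiver exists, then $\mathsf C(\rho)\ge(1-\epsilon)\log|\mathcal A|-\log(2\ell)$.*

**Lemma 3.8.** *Let $S$ be regular and let $n\ge1$ be an integer. The intensity scheme has a $C$-list receiver with $\delta^{-2}=n\min\{1,\rho s(n)\}^2$ and $|\mathcal A|\ge c\delta^{-2}$.*

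**Lemma 3.9.** *Let $S$ be arbitrary, fix an integer $m\ge1$, and let $\rho^{-1/3}\le r\le\frac14$. Put*
$$v(r)=\int\min\{(r\langle\lambda\rangle)^{2m},(r\langle\lambda\rangle)^{-2}\}S(\lambda)\,d\lambda,\qquad\delta^2=\frac1{\rho r}+r^2v(r).$$
*The zero scheme has a $(C\log\rho)$-list receiver with $|\mathcal A|\ge cr/\delta^2$.*

We now deduce the lower bound. Splitting the integral into octaves gives
$$\mathcal E\le C+C\sum_{n=1,2,4,\dots}n\min\{1,\rho s(n)\}^2 .$$
The first term of the sum is $1$. By (3.1), the terms with $n>\rho^2$ add up to at most $C$. Hence some term is at least $c\mathcal E/\log\rho$, and Lemmas 3.7 and 3.8 give
$$\mathsf C(\rho)\ge(1-\epsilon)\log\mathcal E-C\log\log\rho .$$
Lemmas 3.7 and 3.9 give
$$\mathsf C(\rho)\ge(1-\epsilon)\log\min\Big\{\rho r^2,\frac1{rv(r)}\Big\}-C\log\log\rho. \tag{3.3}$$
With $m$ as in (3.1), splitting the integral at $\langle\lambda\rangle=1/r$ shows that $rv(r)\le Cs(1/r)$. Lemma 3.3 implies $\Lambda\le C\rho^{1/3}$. So $r=\max\{1/\Lambda,\rho^{-1/3}\}$ is of order $1/\Lambda$, and the minimum in (3.3) is at least $c\mathcal Z$. Therefore
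$$\frac{\mathsf C(\rho)}W\ge\frac{1-\epsilon}{1+4\epsilon}\log M-C\log\log\rho .$$
Since $M\le2\rho$ and $\epsilon$ is arbitrary, the lower bound follows.

#### 3.3.1 Proofs of Lemmas 3.6–3.9

*Proof of Lemma 3.6.* The function $f_a-\sin\pi(\cdot)$ is linear in $a$. It and its derivative are at most $C\|a\|_\infty$ on the strip. On the disc, $|\sin\pi z|\ge2|z-k|$. For small $\kappa$, Rouché's theorem gives a unique zero, and $|z_k-k|\le C\kappa$. The minimum modulus principle, applied to $f_a(z)/(z-z_k)$, gives the lower bound on $|f_a|$.

The zero $z_k^0$ of $f_{\operatorname{Re}a}$ is real, by uniqueness. Also $|z_k-z_k^0|\le2|f_a(z_k^0)|\le C\|\operatorname{Im}a\|_\infty$. This proves (a) for small $\kappa$.

The bound on $\|x_a\|_{\mathbb R}$ is clear. In the zero scheme, with $z_k'$ the zero of $f_{a'}$,
$$|a_k-a_k'|=|(f_a-f_{a'})(k)|\le|f_{a'}(z_k)-f_{a'}(z_k')|+C\kappa\|a-a'\|_\infty .$$
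This gives (3.2).

In the intensity scheme, $16|x_a|^2=1+u_a+\bar u_a+|u_a|^2$. The weight $\psi$ annihilates $1+\bar u_a$ and reproduces $u_a$. Thus
$$\theta_k(a)=a_k+\int\psi(t-k)|u_a(t)|^2dt .$$
The last term is $C\kappa$-Lipschitz in $a$, so (3.2) holds again. ∎

*Proof of Lemma 3.7.* Replace every list longer than $\ell$ by the empty set. We use a random code of length $J$. Each message receives independent uniform symbols $a_1,\dots,a_J\in\mathcal A$. The other symbols are also i.i.d. uniform, but are common to all messages. Say that $a$ *passes* if $[\theta_k(a)]\in\mathcal L_k$ for all but at most $\epsilon J$ indices $k\in\{1,\dots,J\}$.

A stationary Gaussian process with a spectral density is mixing. So the sent symbols, $H$ and the noise increments are jointly ergodic under the unit shift. By the ergodic theorem, the sent sequence passes with probability tending to one.

To count the passing sequences, record the exceptional indices, the symbols at those indices, and the list entries $[\theta_k(a)]$ at the others. If two sequences have the same record, (3.2) gives $\|a-a'\|_\infty\le4C_1\delta$, so they are equal. Hence at most $(2\ell)^J|\mathcal A|^{\epsilon J}$ sequences pass. A wrong message therefore passes with probability at most $(2\ell)^J|\mathcal A|^{-(1-\epsilon)J}$. A union bound gives vanishing error at every rate below the stated one.

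It remains to make the inputs admissible. The receiver uses an interval of length $T=J+O(R)$, which we translate to $[0,T]$. Multiply each input by $\mathbf 1_{[-\sqrt T,T+\sqrt T]}*\eta$, where $\eta\ge0$ is Schwartz, has integral one, and has spectrum in $[-\epsilon/2,\epsilon/2]$. The product has bandwidth at most $W$, and energy at most $T$ for large $T$. It differs from the original input by $o(1)$ in $L^2[0,T]$. By Lemma 3.1 and Pinsker's inequality, the error probability changes by $o(1)$. ∎

*Proof of Lemma 3.8.* Let $h$ be the $2m$-th derivative of a real function in $C_c^\infty(0,1)$, normalized by $\|h\|_2=1$. Put $h_j(t)=\sqrt n\,h(nt-j)$. Then
$$v_n:=\mathbb E\Big|\int h_jH\Big|^2=\frac1n\int|\hat h(\lambda/n)|^2S(\lambda)\,d\lambda\ge cs(n).$$
Set $\sigma_n^2=1/(\rho v_n)$ and $x=x_a$. We obtain the observations
$$y_j:=\sigma_n\int h_j\,dY=x(j/n)\xi_j+\tau_j+\Delta_j .$$
Here $\xi_j=v_n^{-1/2}\int h_jH$ has variance one, and the $\tau_j$ are i.i.d. with variance $\sigma_n^2$. The remainder is $\Delta_j=v_n^{-1/2}\int(x-x(j/n))h_jH$. This is the model of [10], except for the remainder and the correlation of the $\xi_j$. We control both with one estimate.

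Let $g=f\sum_jc_jh_j$, where the sum is finite, $\sum|c_j|^2=1$, and $f$ has bounded derivatives of orders $0,\dots,2m$. Integration by parts gives $\|g\|_{(-2m)}\le Cn^{-2m}$. By (3.1) and the inequality $\|g\|_{(-m)}^2\le\|g\|_2\|g\|_{(-2m)}$,
$$\mathbb E\Big|\int gH\Big|^2\le Cs(n)\big(\|g\|_2^2+n^{2m}\|g\|_{(-m)}^2\big)\le Cv_n\|g\|_2. \tag{3.4}$$
Taking $f=x$ shows that the covariance matrix of $(y_j)$ has operator norm at most $C+\sigma_n^2$. Taking $g=(x-x(j/n))h_j$ gives $\mathbb E|\Delta_j|^2\le C/n$. Hence
$$\mathbb E|y_j|^2-\sigma_n^2=|x(j/n)|^2+O(n^{-1/2}).$$

Following [10], we square, subtract the noise variance and average:
$$\hat\theta_k=\frac{16}n\sum_{|j/n-k|\le n}\psi(j/n-k)\big(|y_j|^2-\sigma_n^2\big).$$
The truncation and the Riemann sum each cause an error $O(1/n)$, so the bias is $O(n^{-1/2})$. For circular Gaussians, $\operatorname{Cov}(|y_j|^2,|y_l|^2)=|\mathbb Ey_j\bar y_l|^2$. The sum of these covariances over $l$ is at most $(C+\sigma_n^2)^2$. Therefore
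$$\mathbb E|\hat\theta_k-\theta_k(a)|^2\le C\,\frac{\max(1,\sigma_n^4)}n\le C\delta^2 .$$
Let $\mathcal L_k$ consist of the grid points within a large constant times $\delta$ of $\hat\theta_k$, and apply Chebyshev's inequality. The largest alphabet has at least $c\delta^{-2}$ elements. ∎

*Proof of Lemma 3.9.* We have $cr^{2m}\le v(r)\le1$. It follows that
$$\rho^{-1}\le\delta^2\le2r^2,\qquad r^{m+1}\le C\delta .$$
Take the alphabet defined by $|\operatorname{Re}a|\le\kappa/2$ and $|\operatorname{Im}a|\le\kappa r/2$. It has at least $cr/\delta^2$ elements. By Lemma 3.6, $[z_0]$ lies in
$$\mathcal G=\{z\in\delta\mathbb Z[i]:|z|\le\tfrac12,\ |\operatorname{Im}z|\le2r\}.$$

We evaluate a local polynomial fit at complex points. Choose $K_0,\dots,K_m\in C_c^\infty(-1,1)$ with $\int K_j(t)t^l\,dt=\mathbf 1\{j=l\}$ for $l\le m$. For $z=u+iy$ with $|y|\le2r$, put
$$K^z(t)=\frac1r\sum_{j=0}^m\Big(\frac{iy}r\Big)^jK_j\Big(\frac{t-u}r\Big),\qquad G(z)=\rho^{-1/2}\int K^z\,dY .$$
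Then $\int K^zp=p(z)$ for polynomials of degree at most $m$, and $|K^z|+r|(K^z)'|\le C/r$. With $x=x_a$, the variable $G(z)$ is circular Gaussian with variance
$$V(z)=\rho^{-1}\|K^z\|_2^2+\int\Big|\int K^zxe_\lambda\Big|^2S(\lambda)\,d\lambda .$$
Taylor's theorem gives
$$\int K^zxe_\lambda=x(z)e_\lambda(z)+O\Big(r^{m+1}\sup_{|z'-u|\le2r}|(xe_\lambda)^{(m+1)}(z')|\Big). \tag{3.5}$$

First let $z=[z_0]$. Then $|x(z)|\le C\delta$, and $|x|\le Cr$ on the disc in (3.5).

- If $r\langle\lambda\rangle\le1$, the supremum in (3.5) is at most $C\langle\lambda\rangle^m$. The integral is then at most $C\delta+Cr(r\langle\lambda\rangle)^m$.
- If $r\langle\lambda\rangle>1$, one integration by parts bounds the integral by $C/\langle\lambda\rangle$.

Thus $V([z_0])\le C\delta^2$.

Next let $z\in\mathcal G$ be arbitrary. Fix a bounded interval carrying half the mass of $S$. For $\lambda$ in it, (3.5) and Lemma 3.6(a) give $|\int K^zxe_\lambda|\ge c|z-z_0|-C\delta$. Hence $V(z)\ge c|z-z_0|^2$ whenever $|z-z_0|\ge C\delta$.

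Define $\mathcal L_k=\{z\in\mathcal G:|G(k+z)|\le C_2\delta\}$. For large $C_2$, the list $\mathcal L_0$ contains $[z_0]$ with probability at least $1-\epsilon/4$. Since $\mathbb P(|G(z)|\le t)\le t^2/V(z)$,
$$\mathbb E|\mathcal L_0|\le C\sum_{z\in\mathcal G}\min\Big\{1,\frac{\delta^2}{|z-z_0|^2}\Big\}\le C\log\rho .$$
So $|\mathcal L_0|\le(4C/\epsilon)\log\rho$ with probability at least $1-\epsilon/4$. ∎

### 3.4 Proof of the upper bound of Theorem 2.1

Take $W=1$, and let $L,L',N$ be as in Section 3.2. In this subsection the constants do not depend on $\epsilon$; only the threshold on $\rho$ does. We label each input by rounding the zeros of its local polynomial approximations. To measure the effect of rounding on an interval $I$, define
$$\mathcal N_{x,I}(u)^2=\inf_g\big\{\|g\|_S^2+\rho\|u-xg\|_{L^2(I)}^2\big\},$$
$$D_I(x,x')^2=\|x'-x\|_I^2+\int_{|\lambda|\le B}\mathcal N_{x,I}\big((x'-x)e_\lambda\big)^2S(\lambda)\,d\lambda .$$
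The seminorm $\mathcal N_{x,I}(u)$ is the cost of explaining $u$ by a change in the fading plus a change in the noise. Taking $g=0$ gives
$$D_I(x,x')^2\le(1+\rho|I|)\,\|x'-x\|_I^2. \tag{3.6}$$

Let $T$ be a multiple of $L$, and cut $[0,T]$ into blocks $I_b=[bL,(b+1)L]$. The *ends* of a block are its first and last unit intervals. The next two lemmas are proved in Section 3.4.1.

**Lemma 3.10.** *(a) For a constant $C_0$,*
$$1+C_0D_I(x,x'')\le\big(1+C_0D_I(x,x')\big)\big(1+C_0D_I(x',x'')\big).$$

*(b) If $|x-x'|\le\rho^{-2}$ on the ends of all blocks, then*
$$D_{[0,T]}(x,x')^2\le CL\sum_bD_{I_b}(x,x')^2+CT .$$

*(c) For admissible $x$ and $x'$,*
$$\mathrm{KL}(\mathbb P_x\|\mathbb P_{x'})^{1/2}\le D_{[0,T]}(x,x')+D_{[0,T]}(x',x)+C\sqrt{T\mathcal E}\,\|x-x'\|_{[0,T]} .$$

**Lemma 3.11.** *Let $P\ge1$. There is a map $p\mapsto p^\circ$ on $\{p\in\mathcal T:\|p\|_{\mathbb R}\le P\}$ taking at most*
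$$\exp\big\{(N+1)[\log M+C\log(LP)]\big\}$$
*values, such that $\|p-p^\circ\|_{\mathbb R}\le M^{-1/2}$ and $D_I(p,p^\circ)+D_I(p^\circ,p)\le1$ on every interval $I$ of length $L$.*

Let $x$ be admissible. Let $P_b\ge1$ be the least power of two with $|x(t)|\le P_b\langle\operatorname{dist}(t,I_b)\rangle$ for all $t$. We have
$$\sum_k\|x\|_{[k,k+1]}^2\le C(\|x\|_2^2+\|dx/dt\|_2^2)\le CT,\qquad\sum_b\langle\operatorname{dist}(k,I_b)\rangle^{-2}\le C .$$
These bounds and Jensen's inequality give
$$\sum_bP_b^2\le CT,\qquad\sum_b\log P_b\le C\,\frac TL\log L. \tag{3.7}$$
Call a block *heavy* if $P_b>\rho$, and *light* otherwise. Put $\varsigma_b=\rho^{-2}/P_b$. The label of $x$ has three parts.

1. The sequence $(P_b)$. By (3.7), it has at most $e^{CT}$ possible values.
2. The class of $x$ in Lemma 3.4(a), with accuracy $\varsigma_b$, on the ends of each light block and on every unit interval of each heavy block. A light block costs $C\log^2\rho\le CL$ nats. A heavy block costs $CL\log^2P_b\le CP_b^2$ nats. The total is at most $CT$.
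3. For each light block, the polynomial $p_b^\circ$. Here $p_b$ comes from Lemma 3.5, and Lemma 3.11 is applied with $P=CLP_b$.

By (3.7), the logarithm of the number of labels is at most
$$T(1+CL^{-1/3})(\log M+C\log L).$$

Suppose $x$ and $x'$ have the same label. On a light block, apply (3.6), Lemma 3.11 and Lemma 3.10(a) along the chain $x,p_b,p_b^\circ,p_b',x'$. On a heavy block, apply (3.6). In both cases,
$$D_{I_b}(x,x')+D_{I_b}(x',x)\le C,\qquad\|x-x'\|_{I_b}\le CM^{-1/2}.$$
Parts (b) and (c) of Lemma 3.10 now give $\mathrm{KL}(\mathbb P_x\|\mathbb P_{x'})\le CT$. By Lemma 3.2,
$$\mathsf C(\rho)\le\log M+C\epsilon\log\rho+C .$$
Since $\epsilon$ is arbitrary, Theorem 2.1 follows. ∎

#### 3.4.1 Proofs of Lemmas 3.10 and 3.11

*Proof of Lemma 3.10.* (a) Split $g$ at frequency $B$. For the low part, use the Minkowski and Cauchy–Schwarz inequalities. For the high part, use $\mathcal N_{x,I}(u)\le\sqrt\rho\|u\|_{L^2(I)}$ and the bound $\rho S\le C$ on $|\lambda|>B$. This gives, with $C_0\ge1$,
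$$\mathcal N_{x,I}((x'-x)g)\le C_0D_I(x,x')\|g\|_S .$$
Now write $u=\{xg+(u-x'g)\}+(x'-x)g$ and minimize over $g$. We obtain $\mathcal N_{x,I}(u)\le(1+C_0D_I(x,x'))\,\mathcal N_{x',I}(u)$. Hence
$$D_I(x,x'')\le D_I(x,x')+(1+C_0D_I(x,x'))D_I(x',x''),$$
which is (a).

(b) Let $0\le\chi\le1$ be supported in $[0,L]$ and equal to one on $[1,L-1]$, with derivatives bounded independently of $L$. Put $\chi_b=\chi(\cdot-bL)$. For a Schwartz function $f$, let $\Phi(u)=\int\chi(t-u)f(t)\bar e_\lambda(t)\,dt$. The Sobolev inequality and Plancherel's theorem give
$$\sum_b|\widehat{\chi_bf}(\lambda)|^2=\sum_b|\Phi(bL)|^2\le C\int\langle\mu\rangle^2|\hat\chi(\mu)|^2|\hat f(\lambda-\mu)|^2d\mu .$$
Integrate against $S$, and use (3.1) and $\|\chi\|_{(m+1)}^2\le CL$. We get $\sum_b\int|\widehat{\chi_bf}|^2S\le CL\int|\hat f|^2S$. By duality,
$$\Big\|\sum_b\chi_bg_b\Big\|_S^2\le CL\sum_b\|g_b\|_S^2 .$$
Take $u=(x'-x)e_\lambda$. Choose $g_b$ nearly optimal for $\mathcal N_{x,I_b}(u)$, and put $g=\sum_b\chi_bg_b$. On $I_b$,
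$$u-xg=\chi_b(u-xg_b)+(1-\chi_b)u .$$
The last term is at most $\rho^{-2}$. Summing over $b$ and integrating over $\lambda$ gives (b).

(c) Write $A=A_x$ and $A'=A_{x'}$. Let $\Pi$ be multiplication by $\mathbf 1_{[-B,B]}$. Then
$$\Sigma_{x'}-\Sigma_x=(A'-A)\Pi A'^*+A\Pi(A'-A)^*+K .$$
The operator $K$ has kernel $k(t-u)\{x'(t)\overline{x'(u)}-x(t)\overline{x(u)}\}$, where $\hat k=\rho S\mathbf 1_{|\lambda|>B}$. By Lemma 3.3 and the energy constraint, $\|K\|_{\rm HS}^2\le CT\mathcal E\|x-x'\|_{[0,T]}^2$.

The least-squares identity $\|\Sigma_x^{-1/2}f\|^2=\inf_v\{\|v\|^2+\|f-Av\|^2\}$ shows that $\mathcal N_{x,[0,T]}(u)=\sqrt\rho\,\|\Sigma_x^{-1/2}u\|$. Hence
$$\|\Sigma_x^{-1/2}(A'-A)\Pi\|_{\rm HS}\le D_{[0,T]}(x,x').$$
The operators $\Sigma_x^{-1/2}$ and $\Sigma_x^{-1/2}A$ are contractions. The same statements hold with $x$ and $x'$ exchanged. Now apply the second bound of Lemma 3.1. ∎

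*Proof of Lemma 3.11.* Let $\chi$ equal one on $I$ and vanish at distance one from $I$, with bounded derivatives.

*Step 1: moving one zero.* Let $\zeta=e_{\pm1/L'}$ and $|z|\le1$. Put $d=d(z)=\max\{1-|z|,1/\Lambda\}$. We claim that, for every bounded $q$,
$$D_I\big((\zeta-z)q,(\zeta-z')q\big)^2\le CLM(1+\|q\|_I^2)\,\frac{|z-z'|^2}{d(z)}. \tag{3.8}$$
Let $\eta:\mathbb C\to[0,1]$ be smooth, equal to one on the disc of radius $\frac12$, and zero outside the unit disc. Put
$$F=\chi\,\frac{1-\eta(\Lambda(\zeta-z))}{\zeta-z}.$$
On the support of $F$ we have $|\zeta-z|\ge d/2$. Thus $|F^{(j)}|\le Cd^{-j}/\max\{d,|\zeta-z|\}$. Integrating around the circle gives $\|F^{(j)}\|_2^2\le CLd^{-1-2j}$ for $j\le m$.

By (3.1), for every $\mu\ge1$,
$$\|g\|_S^2\le\frac C{s(\mu)}\big(\|g\|_2^2+\mu^{-2m}\|g^{(m)}\|_2^2\big).$$
Taking $\mu=\max\{|\lambda|,1/d\}$ and using $1/d\le\Lambda$, we obtain
$$\|Fe_\lambda\|_S^2\le\frac{CL}d\Big(\frac1{S(\lambda)}+\frac1{s(\Lambda)}\Big).$$
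The residual $1-(\zeta-z)F$ vanishes on $I$ unless $d=1/\Lambda$. In that case it is at most one, and is supported in $I$ on a set of length at most $CL/\Lambda$. So in all cases
$$\rho\|1-(\zeta-z)F\|_{L^2(I)}^2\le\frac{CL}d\cdot\frac\rho{\Lambda^2}.$$
Use $g=(z-z')Fe_\lambda$ in the definition of $\mathcal N$, and integrate over $|\lambda|\le B$. This gives (3.8), because $B+1/s(\Lambda)+\rho/\Lambda^2\le CM$ by Lemma 3.3.

Similarly, for $\gamma\in\mathbb C$ the choice $g=\gamma\chi e_\lambda$ gives
$$D_I(p,(1+\gamma)p)^2\le|\gamma|^2(CLM+\|p\|_I^2). \tag{3.9}$$

*Step 2: rounding.* With $\zeta=e_{1/L'}$, every $p\in\mathcal T$ can be written as
$$p=c_p\,\zeta^{-N/2}\prod_{j\le j_0}(\zeta-z_j)\prod_{j_0<j\le N}(1-z_j\zeta),\qquad|z_j|\le1 .$$
Jensen's formula gives $|c_p|\le P$. If $|c_p|\le2^{-N}\rho^{-3}$, put $p^\circ=0$; then (3.6) suffices.

Otherwise let $\beta=(LP)^{-4}M^{-1/2}$. Split the closed unit disc into $O(\log\rho)$ rings $\{d\le d(z)<2d\}$, where $d$ is a power of two. Round each $z_j$ to a net of mesh $\beta\sqrt d$ in its own ring. The ring has width at most $2d$, and $1/d\le\Lambda\le CM$. So its net needs at most
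$$\frac C{\beta\sqrt d}\Big(1+\frac{\sqrt d}\beta\Big)\le C\beta^{-2}$$
points. Round $c_p$ with relative error $\beta$, which needs at most $C\beta^{-2}(N+\log(\rho P))$ values. Including the choice of $j_0$, and using $\log\rho\le L$, we obtain the stated count.

*Step 3: the accumulated error.* Make the replacements one at a time. Let $\tilde p$ be the current polynomial, and let $q$ be its quotient by the factor being changed. Then $\|q\|_{\mathbb R}\le N\|\tilde p\|_{\mathbb R}$. For a factor $\zeta-z_j$, this follows from Bernstein's inequality on the segment from $z_j$ to $\zeta$. For a factor $1-z_j\zeta=\zeta(\bar\zeta-z_j)$, apply the same argument to the reciprocal polynomial.

Each replacement therefore changes $\tilde p$ by at most $N\beta\|\tilde p\|_{\mathbb R}$. So all intermediate polynomials are bounded by $2P$, and $\|p-p^\circ\|_{\mathbb R}\le CN^2P\beta\le M^{-1/2}$.

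By (3.8) and (3.9), each of the $N+1$ steps has $D_I\le C\sqrt{LM}\,NP\beta\le CL^{-5/2}$ in both directions. Lemma 3.10(a) bounds the total by $CL^{-3/2}$. ∎

### 3.5 Proof of Theorem 2.2

*Lower bounds.* The bound (3.3) holds for every $S$ and every fixed $m$. Taking $r=\rho^{-1/3}$ and using $v\le1$ gives the pre-log $1/3$. If all moments of $S$ are finite, then $v(r)\le C_mr^{2m}$. The choice $r=\rho^{-1/(2m+3)}$ gives the pre-log $(2m+1)/(2m+3)$, and $m$ is arbitrary.

*Upper bound.* Use the labels of Section 3.4 with a different third part: round each coefficient of $p_b$ to accuracy $\rho^{-1/2}/(N+1)$. This costs $(N+1)[\log\rho+C\log(LP_b)]$ nats per block. Inputs with equal labels differ by at most $C\rho^{-1/2}$ on $[0,T]$. The first bound of Lemma 3.1, with Lemma 3.2, gives a pre-log of at most $1$.

*Sharpness.* Fix $\alpha>1$, put $\Lambda_j=2^{6^j}$, and let
$$S(\lambda)=c_\alpha\sum_{j\ge1}2^{-j}\Lambda_j^{-1}(1+|\lambda|/\Lambda_j)^{-\alpha}.$$
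This spectrum is regular. Take $\rho=\Lambda_k^3$. Treating $|\lambda|\le\Lambda_k$ and $|\lambda|>\Lambda_k$ separately gives $\mathcal Z\le C2^k\Lambda_k$.

By Minkowski's inequality, $\mathcal E^{1/2}$ is subadditive in $S$. Each summand with $j\le k$ has $\mathcal E\le C\Lambda_k\rho^{1/\alpha}$. Each summand with $j>k$ has $\mathcal E\le C4^{-j}\rho^2/\Lambda_j\le C4^{-j}$. Hence $M\le\rho^{1/3+1/\alpha+o(1)}$ along this sequence. By Theorem 2.1 the lower limit is at most $1/3+1/\alpha$, and $\alpha$ is arbitrary. ∎

### 3.6 Proof of Theorem 2.3

Write $\mathbf x=(x_l)$, so that $|\mathbf x|^2=|x|^2*\nu$. Lemma 3.1 holds with $|\mathbf x-\mathbf x'|$ in place of $|x-x'|$, and with $\Sigma_x=I+\sum_lA_{x_l}A_{x_l}^*$.

*Lower bound.* The covariance of the output is the $\nu$-average of the covariances in (1.1) for the inputs $x(\cdot-\tau)$. So (3.4) gives the same covariance bound for $(y_j)$, and
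$$\mathbb E|y_j|^2-\sigma_n^2=(|x|^2*\nu)(j/n)+O(n^{-1/2}).$$
Suppose first that $\hat\nu$ has no zero in $(0,W)$. In $\hat\theta_k$, replace $\psi$ by the Schwartz function $\tilde\psi$ defined by $\int\tilde\psi e_\lambda=\hat\nu(\lambda)^{-1}\int\psi e_\lambda$. This undoes the convolution. The proofs of Lemmas 3.7 and 3.8 then apply, and give $\mathsf C_\nu\ge W\log\mathcal E-o(\log\rho)$.

In general $\hat\nu$ is entire, so it has a finite number $n_0$ of zeros in $[0,W]$. Rescale time so that $W=n_1(1+4\epsilon)$, cut $[0,W]$ into $n_1$ equal bands, and discard those containing a zero. Let $u_a$ be the sum of one frequency-shifted pulse train for each remaining band. Define one feature per band, using the correspondingly shifted $\psi$.

Each feature is again its own symbol plus a $C\kappa$-Lipschitz term. So (3.2) and Lemmas 3.7 and 3.8 hold for vector symbols in the maximum norm, with $|\mathcal A|\ge(c\delta^{-2})^{n_1-n_0}$. Let $\rho\to\infty$, and then $n_1\to\infty$ and $\epsilon\to0$.

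*Upper bound.* Take $W=1$, and modify the labels of Section 3.4 in two ways. On a heavy block, also record the unit intervals within distance $\tau_0+2$ of it. On a light block, put $\beta=(LP)^{-4}\mathcal E^{-1/2}$ and round the zeros to a uniform $\beta$-net of the disc. The count of labels is unchanged, except that $\mathcal E$ replaces $M$.

Let $t$ be within distance one of $I_b$, and put $U=[t-\tau_0,t]$. We claim that, for inputs with equal labels, $y=x'-x$ satisfies
$$\|y\|_U\le C(LP_b)^{-1}\mathcal E^{-1/2}\|x\|_U+C\varsigma_b. \tag{3.10}$$
This is immediate for heavy blocks.

For a light block, consider one rounding step, with $\tilde p=(\zeta-z)q$. Lemma 3.4(b) gives $\|dq/dt\|_U\le L(\|q\|_U+\varsigma_b)$. If $\|q\|_U\ge\varsigma_b$, then $|q|\ge\frac12\|q\|_U$ on a subinterval of length $1/(4L)$. Somewhere on that subinterval, $|\zeta-z|\ge cL^{-2}$. So in all cases $\|q\|_U\le CL^2\|\tilde p\|_U+\varsigma_b$. Summing over the steps gives
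$$\|p_b-p_b^\circ\|_U\le C\beta L^3\|p_b\|_U+\varsigma_b .$$
This also holds when $p_b^\circ=0$, and it holds for $p_b'$. With Lemma 3.5, it proves (3.10).

Put $\varrho=(|\mathbf x|^2+1/\rho)^{1/2}$ and $\Gamma=C\log^{2m+1}(\rho P_b)$. The lower bound on the density of $\nu$ gives $\|x\|_{L^2(U)}\le C|\mathbf x(t)|$. Also $\varsigma_b\le(LP_b)^{-1}\mathcal E^{-1/2}\varrho$. Lemma 3.4(b) and (3.10) therefore give, for $j\le m$,
$$|\mathbf x^{(j)}(t)|\le\Gamma\varrho(t),\qquad|\mathbf y^{(j)}(t)|\le C\Gamma^2(LP_b)^{-1}\mathcal E^{-1/2}\varrho(t).$$
Every fixed power of $\Gamma$ is $o(LP_b)$, uniformly in $P_b$. Let $\chi$ be a smooth cutoff equal to one on $[0,T]$ and supported in $[-1,T+1]$. By the product rule, the tensor $F=\chi\varrho^{-2}\,\overline{\mathbf x}\otimes\mathbf y$ satisfies $\|F\|_{(m)}^2\le CT/\mathcal E$. Moreover $|\mathbf y|\le\varrho$ on $[0,T]$, and (3.10) gives $|\mathbf y|\le C\mathcal E^{-1/2}$ there.

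Define $\mathcal N$ on $[0,T]$ as before, with vectors $g=(g_l)$ and with $\sum_lx_lg_l$ in place of $xg$. The proof of Lemma 3.10(c), applied to the row operator $A=(A_{x_l})_l$, bounds the divergence by
$$CT\mathcal E\sup_{[0,T]}|\mathbf y|^2+C\int_{|\lambda|\le B}\sum_l\mathcal N(y_le_\lambda)^2S(\lambda)\,d\lambda,$$
plus the same integral with $x$ and $x'$ exchanged.

For the $l$-th term choose $g=\chi\varrho^{-2}\overline{\mathbf x}\,y_le_\lambda$. The residual is $y_le_\lambda/(\rho\varrho^2)$. By (3.1),
$$\sum_l\mathcal N(y_le_\lambda)^2\le\frac{C\|F\|_{(m)}^2}{S(\lambda)}+\int_0^T\frac{|\mathbf y|^2}{\varrho^2}\le\frac{CT}{\mathcal ES(\lambda)}+T .$$
Since $B\le C\mathcal E$, the divergence is at most $CT$. Lemma 3.2 completes the proof. ∎

## 4 Conclusion

For regular Doppler spectra, the noncoherent Rayleigh waveform channel has capacity $W\log(\mathcal E+\mathcal Z)+o(\log\rho)$. De-speckling attains the first term and signaling with zeros attains the second. A continuous delay spread removes the second term.

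The three theorems also hold with any fixed number of independently fading receive antennas, since this only multiplies the divergences by a constant. We have not treated several transmit antennas, or a delay spread combined with band-limited fading. The size of the $o(\log\rho)$ term also remains open.

## Appendix A. Rationale for the Modeling Assumptions

The bandwidth constraint is imposed on the transmitted signal. Fading widens the spectrum, and the receiver may use all of the output. Our receivers do so, with a bandwidth that grows with $\rho$. This is why the results do not conflict with Theorem 1.2.

A band-limited signal cannot vanish outside $[0,T]$, so the duration of a code is defined by the observation window. The codewords of Lemma 3.7 have only $O(\sqrt T)$ energy outside that window. They also satisfy $|x|\le1$, so every theorem holds under a peak constraint as well.

The results are asymptotic and depend on the far tail of $S$. Bounds for moderate SNR are given in [5].
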